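\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\Rees}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}

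\begin{document}

\title[Tameness and the linear type property]{Tameness and the linear type property of the Jacobian ideal of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Jacobian ideal of a central hyperplane arrangement can fail to be of linear type in every rank at least four. This paper studies the obstruction. In any rank, an arrangement is shown to be tame exactly when the approximation complex of its Jacobian ideal resolves the Rees algebra; this is the converse of a theorem of Walther. In rank at most four, tameness, the linear type property and the syzygetic property are equivalent. In every rank at least five they are pairwise distinct. A vanishing condition on logarithmic forms implies the linear type property in all ranks and characterizes it up to rank five. Finally, in rank at least four, none of the three properties is determined by the intersection lattice.
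\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero and $R=k[x_1,\ldots,x_n]$, with irrelevant ideal $\fm$. Consider a central arrangement $\A$ of rank $n$ in $k^n$, given by pairwise nonproportional linear forms $\ell_1,\ldots,\ell_m$. Put $f=\ell_1\cdots\ell_m$ and
\[
J_f=(f_{x_1},\ldots,f_{x_n}).
\]
The ideal $J_f$ is of \emph{linear type} if the surjection $\Sym_R(J_f)\to\Rees_R(J_f)$ onto its Rees algebra is injective. It is \emph{syzygetic} if this map is injective in degree two. The arrangement is \emph{tame} if its modules of logarithmic forms satisfy $\pd\Omega^p(\A)\le p$ for all $p$.

Burity, Simis and Toh\u aneanu proved the following statement in rank at most three and proposed it in general.

\begin{Conjecture}[{\cite[Conjecture 2.12]{BST}}]\label{conj}
The ideal $J_f$ is of linear type.
\end{Conjecture}

Nasrollah Nejad and Simis \cite{NS} refuted it in every rank $n\ge4$, starting from a machine computation with nine planes in rank four. They asked the following.

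\begin{Question}[{\cite[Question 4.4]{NS}}]\label{quest}
If $\A$ has rank four and its smallest circuits have four elements, is $J_f$ syzygetic?
\end{Question}

The strongest positive result known to us is Walther's: if $\A$ is tame, then the approximation complex of $J_f$ is acyclic and $J_f$ is of linear type (see \cite[Section 3]{W}, in particular Corollary 3.23). Thus
\begin{equation}\label{chain}
\A\text{ tame}\ \Longrightarrow\ J_f\text{ of linear type}\ \Longrightarrow\ J_f\text{ syzygetic}.
\end{equation}
Related failures for non-tame arrangements appear in \cite[Example 5.7]{W}, and, for the ideal of the likelihood correspondence, in \cite{CDFV,KKMSW}. For that ideal, converse statements are asked for in \cite[Question 3.6.2]{DS}, and the dependence on the matroid is raised in \cite{KKMSW}. Methods for establishing tameness are developed in \cite{AbeTame}.

Our purpose is to pass from counterexamples to characterizations. Write $\Omega^p_0(\A)$ for the module of logarithmic $p$-forms killed by contraction with the Euler field. The results are as follows.

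\begin{enumerate}
\item In every rank, $\A$ is tame if and only if the approximation complex of $J_f$ resolves $\Rees_R(J_f)$, if and only if $J_f$ is generated by a $d$-sequence at $\fm$ (Theorem~\ref{thm:tame}).
\item For $n\le4$ both implications in \eqref{chain} are equivalences (Theorem~\ref{thm:four}). For every $n\ge5$ neither one is (Theorem~\ref{thm:strict}).
\item In every rank, $J_f$ is of linear type as soon as
\[
\Ext^{p+1}_R(\Omega_0^p(\A),R)=0\quad\text{for all }p.
\]
This condition is strictly weaker than tameness. It is also necessary if $n\le5$, or if all proper localizations of $\A$ are tame (Theorem~\ref{thm:ext} and Corollary~\ref{cor:five}). The syzygetic property is characterized in all ranks (Corollary~\ref{cor:syz}).
\item For every $n\ge4$ there are two arrangements of rank $n$ with the same intersection lattice, one having all three properties in \eqref{chain} and the other none (Theorem~\ref{thm:petersen}).
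\end{enumerate}

Along the way Question~\ref{quest} gets a positive answer, and the example of \cite{NS} is explained without a computer. One case stays open: for $n\ge6$, when some proper localization is not tame, the condition in (3) is sufficient for the linear type property but not necessary.

The method rests on one observation. If the coordinates are chosen among the $\ell_i$, the differential of the approximation complex has the form $\sum x_j\eta_j$ with anticommuting operators $\eta_j$. This restricts cancellation among the local cohomology modules of its terms.

\section{The approximation complex}

We first fix notation and recall some standard facts. Depths are taken with respect to the irrelevant ideal. The zero module has depth $\infty$ and dimension $-\infty$.

Let $K_p=\bigwedge^p\Der_k(R)$, and let $\iota_\omega$ denote contraction with a $1$-form $\omega$. Then $(K_\bullet,\iota_{df})$ is the Koszul complex of the partial derivatives of $f$. Its cycles $Z_p\subseteq K_p$ are reflexive, with $Z_0=R$, $Z_{n-1}\simeq R$ and $Z_p=0$ for $p\ge n$. Put $U=k[T_1,\ldots,T_n]$. The \emph{approximation complex} of Herzog, Simis and Vasconcelos \cite{HSV} is
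\[
\cZ=Z_\bullet\otimes_kU,\qquad \partial=\sum_jT_j\,\iota_{dx_j}.
\]
It is the Liouville complex of \cite{W}. It splits as the direct sum of the strands
\[
\cZ(q):\quad 0\to Z_q\to Z_{q-1}\otimes U_1\to\cdots\to Z_1\otimes U_{q-1}\to R\otimes U_q\to0 .
\]
Write $\cH_j(q)=H_j(\cZ(q))$ and $\cH_j=\bigoplus_q\cH_j(q)$. Then $\cH_0(q)=\Sym^q_R(J_f)$, and its $R$-torsion $\tau(q)$ is the kernel of $\Sym_R^q(J_f)\to J_f^q$. Put $\tau=\bigoplus_q\tau(q)$.

Recall that
\[
\Omega^p(\A)=\{\omega\in f^{-1}\Omega^p_R\mid df\wedge\omega\in\Omega^{p+1}_R\}.
\]
Let $E=\sum x_j\partial_{x_j}$ and $\zeta=df/(mf)$. Contraction with $E$ and multiplication by $\zeta$ preserve $\Omega^\bullet(\A)$, have square zero, and have anticommutator $1$. Hence $\Omega^p(\A)=\Omega_0^p(\A)\oplus\zeta\wedge\Omega_0^{p-1}(\A)$. Moreover, multiplication by $f\zeta$ maps $\Omega_0^p(\A)$ isomorphically onto $\{\omega\in\Omega_R^{p+1}\mid df\wedge\omega=0\}$. So, up to degree shifts,
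\begin{equation}\label{dictionary}
\Omega^p(\A)\simeq\Omega_0^p(\A)\oplus\Omega_0^{p-1}(\A),\qquad \Omega_0^p(\A)\simeq Z_{n-1-p}.
\end{equation}
By the Auslander--Buchsbaum formula,
\begin{equation}\label{tamedepth}
\A\text{ is tame}\iff\depth Z_p\ge p+1\text{ for all }p.
\end{equation}

Flats will have positive rank, and a flat $X$ is \emph{proper} if $X\ne0$. The localization $\A_X$ consists of the hyperplanes containing $X$ and is regarded as an arrangement in $k^n/X$. Its coordinate ring is $R_X\subseteq R$ and its defining polynomial is $f_X$. The objects attached to it are written $Z_p^X$, $\cH_j^X$, $\tau^X$.

\begin{Lemma}\label{lem:local}
Let $\fp$ be a prime of $R$. If $f\notin\fp$, then $\tau$ and the $\cH_j$ with $j\ge1$ vanish at $\fp$. Otherwise let $X$ be the flat cut out by the $\ell_i\in\fp$, and let $e=\dim X$. Then
\[
(Z_p)_\fp\simeq\bigoplus_{i=0}^e(Z^X_{p-i})^{\oplus\binom ei}\otimes_{R_X}R_\fp,\qquad
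\cH_j(q)_\fp\simeq\cH_j^X(q)\otimes_{R_X}R_\fp,
\]
and $\tau(q)_\fp\simeq\tau^X(q)\otimes_{R_X}R_\fp$.
\end{Lemma}

\begin{proof}
In the first case $(J_f)_\fp=R_\fp$ by Euler's formula, and the assertion is clear. In the second, $f/f_X$ is a unit at $\fp$, and Euler's formula gives $(J_f)_\fp=J_{f_X}R_\fp$, as in \cite[Proposition 3.3]{NS}.

Two generating sequences of equal length of an ideal in a local ring differ by an invertible matrix. So we may replace the partials of $f$ by the $n-e$ partials of $f_X$ followed by $e$ zeros. The zeros tensor the cycles with an exterior algebra on $e$ generators. They tensor the approximation complex with the Koszul resolution of $k$ over a polynomial ring in $e$ variables. The assertions follow.
\end{proof}

A prime $\fp\ne\fm$ containing $f$ gives a proper flat. Every flat $X$ arises from its own ideal $\fp$, and then $-\otimes_{R_X}R_\fp$ is faithfully exact on graded modules. In particular, the three properties in \eqref{chain} pass to localizations. For tameness, use the summand $i=e$.

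\begin{Lemma}\label{lem:product}
Let $u$ be a new variable. Each property in \eqref{chain} holds for $fu$ if and only if it holds for $f$.
\end{Lemma}

\begin{proof}
The logarithmic $p$-forms of $fu$ are $\Omega^p(\A)[u]\oplus\Omega^{p-1}(\A)[u]\wedge du/u$, which settles tameness.

The syzygies of $J_{fu}$ are generated by $Z_1$ and $E-mu\,\partial_u$. Hence, with $s=\sum x_jT_j$,
\[
\Sym(J_{fu})=\Sym(J_f)[u,T]/(muT-s).
\]
For any $k$-algebra $A$ and $s\in A$, the ring $A[u,T]/(muT-s)$ is $A$-free on the elements $1,u^i,T^i$ $(i\ge1)$. It is a domain if $A$ is a domain and $s\ne0$. This applies to $A=\Rees_R(J_f)$, since $\sum x_jf_{x_j}=mf\neq0$. So the torsion of $\Sym(J_{fu})$ is the direct sum of $\tau$ and the $\tau u^i$, $\tau T^i$. It has the same initial degree as $\tau$.
\end{proof}

We come to the main observation. Choose coordinates so that $x_1,\ldots,x_n$ are among the $\ell_i$. Write $f=x_jg$. For $\theta\in Z_p$ we have $g\,\iota_{dx_j}\theta=-x_j\,\iota_{dg}\theta$, and $x_j$ does not divide $g$. So $x_j$ divides $\iota_{dx_j}\theta$. Since contractions anticommute, the quotient is again a cycle. Therefore $\eta_j:=T_jx_j^{-1}\iota_{dx_j}$ is an operator on $\cZ$ preserving every strand, and
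\begin{equation}\label{key}
\partial=\sum_{j=1}^nx_j\eta_j,\qquad \eta_i\eta_j=-\eta_j\eta_i,\qquad\eta_j^2=0 .
\end{equation}

For a bounded complex $C$ of finitely generated graded modules, $H^t_\fm(C)$ denotes local hypercohomology, with $C_p$ placed in cohomological degree $-p$. By \cite[Theorem 2.1]{FI},
\[
\depth C:=\inf\{t\mid H^t_\fm(C)\ne0\}=n-\sup\{i\mid\Tor_i^R(k,C)\ne0\}.
\]

\begin{Proposition}\label{prop:tor}
For all $i$ and $q$ there are isomorphisms
\[
\Tor_i^R(k,\cZ(q))\simeq\bigoplus_{p=0}^q\Tor^R_{i-p}(k,Z_p)\otimes_kU_{q-p},
\]
whose direct sum over $q$ is $U$-linear. In particular,
\[
\depth\cZ(q)=\min_{p\le q}\,(\depth Z_p-p).
\]
\end{Proposition}

\begin{proof}
Compute Tor on $\bigwedge(e_1,\ldots,e_n)\otimes_k\cZ$, using the Koszul resolution of $k$. Let $e_j$ act by multiplication and let $e_j^*$ be the dual contraction. Extend $\eta_j$ by the usual sign rule, so that it anticommutes with all $e_i$ and $e_i^*$. By \eqref{key}, the total differential is $\sum x_j(e_j^*+\eta_j)$.

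Put $v_j=\eta_je_j$. These operators preserve the total homological degree and the strands, and they have square zero. They commute with each other and with all $\eta_i$, and $v_j$ commutes with $e_i^*$ for $i\ne j$. Moreover $v_je_j^*-e_j^*v_j=\eta_j$ and $\eta_jv_j=0$. Hence the automorphism $\Psi=\prod_j(1+v_j)$ satisfies
\[
\Psi e_j^*=(e_j^*+\eta_j)\Psi\qquad(1\le j\le n).
\]
Thus $\Psi$ identifies the total complex with the same module endowed with the differential $\sum x_je_j^*$. The homology of the latter is the stated direct sum.
\end{proof}

The next result treats one cohomological degree at a time.

\begin{Proposition}\label{prop:lc}
Fix $t\in\mathbb Z$ and $q\ge0$. Suppose that $H^{t+p}_\fm(Z_p)=0$ for all $p<q$. Then $H^t_\fm(\cZ(q))=0$ if and only if $H^{t+q}_\fm(Z_q)=0$.
\end{Proposition}

\begin{proof}
Let $(\check C,\delta)$ be the \v Cech complex on $x_1,\ldots,x_n$. Let $F=\check C\otimes_R\cZ(q)$, with differential $D=\delta+\partial$. With the usual signs, each $\eta_j$ anticommutes with $D$. Write
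\[
F=\bigoplus_{i=0}^qF_i,\qquad F_i=\check C\otimes Z_{q-i}\otimes U_i,\qquad F^{>r}=\bigoplus_{i>r}F_i .
\]
The map $\delta$ preserves $F_i$, while $\partial$ and $\eta_j$ send $F_i$ to $F_{i+1}$. The hypothesis says that $(F_i,\delta)$ has no cohomology in total degree $t$ for $i\ge1$. Hence for each $r\ge 0$ the map
\begin{equation}\label{inj}
H^t(F/F^{>r})\longrightarrow H^t(F/F^{>0})=H^{t+q}_\fm(Z_q)
\end{equation}
is injective. Taking $r=q$ proves the ``if'' part. A nonzero local cohomology module has a nonzero element killed by $\fm$, so the converse follows from the next assertion.

\smallskip
\noindent{\bf Claim.} If $\alpha\in H^{t+q}_\fm(Z_q)$ and $\fm\alpha=0$, then $\alpha$ is in the image of \eqref{inj} for every $r$.
\smallskip

We use induction on $r$, the case $r=0$ being trivial. Let $a=a_0+\cdots+a_r$, with $a_i\in F_i$, be a cocycle modulo $F^{>r}$ that lifts $\alpha$. Thus $\delta a_0=0$, $\delta a_i=-\partial a_{i-1}$ for $1\le i\le r$, and $Da=\partial a_r$.

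Since \eqref{inj} is injective and $x_j\alpha=0$, there are $b_j$ with $x_ja\equiv Db_j$ modulo $F^{>r}$. Put $b=\sum\eta_jb_j\in F^{>0}$. By \eqref{key},
\[
Db=-\sum_j\eta_jDb_j\equiv-\sum_j\eta_jx_ja=-\partial a\pmod{F^{>r+1}}.
\]
On the other hand, $a'=\sum_i i\,a_i\in F^{>0}$ satisfies
\[
Da'=-\sum_{i=0}^{r-1}(i+1)\,\partial a_i+\sum_{i=0}^ri\,\partial a_i=-\partial a+(r+1)Da.
\]
Therefore $a-\frac1{r+1}(a'-b)$ is a cocycle modulo $F^{>r+1}$, and its component in $F_0$ is still $a_0$.
\end{proof}

We shall also use the spectral sequence
\begin{equation}\label{ss}
H^i_\fm(\cH_j(q))\Longrightarrow H^{i-j}_\fm(\cZ(q)),
\end{equation}
whose differential $d_s$, for $s\ge2$, goes from position $(i,j)$ to $(i+s,j+s-1)$. If $\cH_j(q)$ has finite length for all $j\ge1$, it gives
\begin{equation}\label{finite}
H^{-j}_\fm(\cZ(q))=\cH_j(q)\quad(j\ge1),\qquad H^0_\fm(\cZ(q))=H^0_\fm(\Sym^q_R(J_f)).
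\end{equation}

\section{The linear type property}

We begin with a statement about a single power of $J_f$.

\begin{Proposition}\label{prop:strand}
Fix $q\ge0$.
\begin{enumerate}
\item[{\rm(i)}] $\cZ(q)$ is acyclic if and only if $\depth Z_p^X\ge p$ for all flats $X$ and all $p\le q$.
\item[{\rm(ii)}] $\cZ(q)$ is acyclic and $\tau(q)=0$ if and only if $\depth Z_p^X\ge p+1$ for all flats $X$ and all $p\le q$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Argue by induction on $n$. By Lemma~\ref{lem:local} and the inductive hypothesis, the condition on the left holds at all primes $\fp\neq\fm$ if and only if the inequalities on the right hold for all proper flats. In proving either implication we may therefore assume both of these statements.

Then \eqref{finite} applies, and in case (ii) we also have $\tau(q)=H^0_\fm(\Sym_R^q(J_f))$. So the condition on the left says that $\depth\cZ(q)\ge0$ in case (i), and that $\depth\cZ(q)\ge1$ in case (ii). By Proposition~\ref{prop:tor}, these are the inequalities for $X=0$.
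\end{proof}

In the next theorem, (a)$\Rightarrow$(b) is Walther's result. The new implication is (b)$\Rightarrow$(a).

\begin{Theorem}\label{thm:tame}
For an arrangement of rank $n\ge2$, the following are equivalent:
\begin{enumerate}
\item[{\rm(a)}] $\A$ is tame.
\item[{\rm(b)}] $\cZ$ is acyclic and $J_f$ is of linear type.
\item[{\rm(c)}] $J_fR_\fm$ can be generated by a $d$-sequence.
\end{enumerate}
When they hold, the Betti numbers of all the powers of $J_f$ are given by
\[
\beta_i(J_f^q)=\sum_{p=0}^{\min(q,n-1)}\binom{n-1+q-p}{n-1}\,\beta_{i-p}\bigl(\Omega_0^{n-1-p}(\A)\bigr).
\]
\end{Theorem}

\begin{proof}
Tameness passes to localizations, so (a)$\Leftrightarrow$(b) follows from \eqref{tamedepth} and Proposition~\ref{prop:strand}(ii).

In a Noetherian local ring with infinite residue field, a proper ideal can be generated by a $d$-sequence if and only if it is of linear type and its complex $\cZ$ is acyclic \cite[Sections 4 and 12]{HSV}. As all our modules are graded, this gives (b)$\Leftrightarrow$(c).

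Under (b), $\cZ(q)$ is quasi-isomorphic to $J_f^q$. The formula is then Proposition~\ref{prop:tor} combined with \eqref{dictionary}.
\end{proof}

\begin{Corollary}\label{cor:syz}
The ideal $J_f$ is syzygetic if and only if $\pd\Omega_0^{r-3}(\A_X)\le r-3$ for every flat $X$ of rank $r\ge4$.
\end{Corollary}

\begin{proof}
By reflexivity, $Z_1^X$ and $Z_2^X$ have depth at least two. So $\cZ(2)$ is acyclic by Proposition~\ref{prop:strand}(i). By part (ii), $\tau(2)=0$ if and only if $\depth Z_2^X\ge3$ for all $X$. This is automatic if $r\le3$. For $r\ge4$ it is the stated inequality, by \eqref{dictionary}.
\end{proof}

We can now determine for which arrangements of rank four Conjecture~\ref{conj} holds.

\begin{Theorem}\label{thm:four}
If $n\le4$, the following are equivalent:
\begin{enumerate}
\item[{\rm(a)}] $J_f$ is of linear type.
\item[{\rm(b)}] $J_f$ is syzygetic.
\item[{\rm(c)}] $\pd\Omega^1(\A)\le1$.
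\item[{\rm(d)}] $\A$ is tame.
\end{enumerate}
Moreover, for $n=4$ the annihilator of $\fm$ in $\Sym_R(J_f)$ is a free $U$-module of rank $\beta_2(\Omega^1(\A))$, generated in degree two.
\end{Theorem}

\begin{proof}
For $n\le3$, reflexivity and \eqref{tamedepth} show that $\A$ is tame, so all four conditions hold. Let $n=4$. The only inequality in \eqref{tamedepth} that can fail is $\depth Z_2\ge3$, so (c)$\Leftrightarrow$(d). Theorem~\ref{thm:tame} gives (d)$\Rightarrow$(a), and (a)$\Rightarrow$(b) is trivial. Corollary~\ref{cor:syz} gives (b)$\Rightarrow$(c).

In rank four $\cZ$ is always acyclic, by Proposition~\ref{prop:strand}(i). So the annihilator of $\fm$ in $\Sym_R(J_f)$ is $\Tor_4^R(k,\cZ)$. Since $Z_0$ and $Z_3$ are free and $\pd Z_1\le2$, Proposition~\ref{prop:tor} identifies it with $\Tor_2^R(k,Z_2)\otimes U(-2)$.
\end{proof}

The quadratic Pfaffian equation found in \cite{NS} is an instance of the last assertion: every counterexample of rank four has a torsion equation of degree two.

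In higher rank we can separate the linear type property from the acyclicity of $\cZ$. Tameness is the vanishing of $\Ext^i_R(\Omega_0^p(\A),R)$ for all $i>p$. It turns out that the single value $i=p+1$ suffices. Below, $\dim\cH_j$ is the dimension of the support of $\cH_j$ in $\operatorname{Spec}R$.

\begin{Theorem}\label{thm:ext}
In any rank, the following are equivalent:
\begin{enumerate}
\item[{\rm(a)}] $\Ext_R^{p+1}(\Omega_0^p(\A),R)=0$ for all $p$.
\item[{\rm(b)}] $J_f$ is of linear type and $\dim\cH_j<j$ for all $j\ge1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By \eqref{dictionary} and local duality, (a) says that $H^p_\fm(Z_p)=0$ for all $p$.

Assume (b). Then $H^j_\fm(\cH_j)=0$ for all $j\ge0$. By \eqref{ss}, $H^0_\fm(\cZ(q))=0$ for all $q$. Proposition~\ref{prop:lc} with $t=0$ now gives $H^q_\fm(Z_q)=0$, by induction on $q$.

The converse is the case $d=0$ of the following.

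\smallskip
\noindent{\bf Claim.} Let $d\ge0$, and suppose that $H^{p-j}_\fm(Z_p)=0$ for all $p$ and all $0\le j\le d$. Then $\tau=0$, and $\dim\cH_j<j-d$ for all $j\ge1$.
\smallskip

We prove this by induction on $n$, for all $d$ at once. The hypothesis means that $\Ext_R^{n-p+j}(Z_p,R)=0$ for $0\le j\le d$. Let $X$ be a proper flat of dimension $e$ and rank $r=n-e$. Localizing at the ideal of $X$, Lemma~\ref{lem:local} gives
\[
\Ext_{R_X}^{\,r-p'+(e-i+j)}(Z^X_{p'},R_X)=0\qquad\text{for all }p',\ 0\le i\le e,\ 0\le j\le d .
\]
So $\A_X$ satisfies the hypothesis with $d+e$ in place of $d$. By induction, $\tau^X=0$ and $\dim\cH_j^X<j-d-e$ for $j\ge1$.

By Lemma~\ref{lem:local} again, $\tau=H^0_\fm(\cH_0)$, and every prime $\fp\ne\fm$ in the support of $\cH_j$, $j\geq1$, has $\dim R/\fp<j-d$. Hence
\begin{equation}\label{bound}
\dim\cH_j\le\max(0,\,j-d-1)\qquad(j\ge1).
\end{equation}
This is the required bound when $j>d$.

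Now let $0\le j\le d$. By \eqref{bound}, $H^s_\fm(\cH_{j+s-1})=0$ for all $s\ge2$. So in \eqref{ss} all differentials leaving $H^0_\fm(\cH_j)$ vanish, and this module is a quotient of $H^{-j}_\fm(\cZ)$. The latter is zero by the hypothesis and Proposition~\ref{prop:lc}. For $j=0$ we get $\tau=0$. For $1\le j\le d$ we get $\cH_j=0$, since $\cH_j$ is supported at $\fm$ by \eqref{bound}.
\end{proof}

\begin{Corollary}\label{cor:five}
Suppose that $n\le5$, or that $\A_X$ is tame for every proper flat $X$. Then
\[
J_f\text{ is of linear type}\iff\Ext^{p+1}_R(\Omega_0^p(\A),R)=0\ \text{ for }1\le p\le n-3 .
\]
If the proper localizations are tame, the least $q$ with $\tau(q)\ne0$ is the least $q$ with $H^q_\fm(Z_q)\neq0$. When it exists, it is at most $n-2$.
\end{Corollary}

\begin{proof}
For the other values of $p$ the Ext module vanishes, because $\Omega_0^0(\A)=R$ and reflexive modules have projective dimension at most $\max(0,n-2)$. So ``$\Leftarrow$'' follows from Theorem~\ref{thm:ext}.

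Suppose that $J_f$ is of linear type. If $n\le5$, the proper localizations are tame by Theorem~\ref{thm:four}. Under either hypothesis, then, Theorem~\ref{thm:tame} and Lemma~\ref{lem:local} give $\dim\cH_j\le0$ for $j\ge1$. Now Theorem~\ref{thm:ext} applies.

If the proper localizations are tame, then $\tau(q)=H^0_\fm(\cZ(q))$ by \eqref{finite}. The last assertions follow from Proposition~\ref{prop:lc}, since $Z_{n-1}$ is free.
\end{proof}

\section{The role of the \texorpdfstring{$3$}{3}-circuits}

It is suggested in \cite[Section 4]{NS} that the quadratic torsion comes from an interplay between the number of $3$-circuits and the number $m-n$. We now make this precise.

Let $W\subseteq k^m$ be the space of linear relations among the $\ell_i$, which has dimension $m-n$. For each $3$-circuit $C$, fix a relation $r_C\in W$ with support $C$. Dependencies among such relations belong to the theory of formality \cite{BT}. Consider the condition
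\begin{equation}\label{star}
\text{for each flat $X$ of rank $\le3$, the $r_C$ coming from $\A_X$ are independent.}
\end{equation}
It forces every flat of rank two to lie on at most three hyperplanes.

\begin{Proposition}\label{prop:circuits}
Assume \eqref{star}. If all the $r_C$ are linearly independent, then $\pd\Omega^1(\A)\le1$. Otherwise $\pd\Omega^1(\A)=2$.
\end{Proposition}

\begin{proof}
Put $\lambda_i=d\ell_i/\ell_i$ and $N_0=\sum R\lambda_i\subseteq\Omega^1(\A)$. We first recall the well-known resolution (compare \cite{Z})
\[
0\to R\otimes_k W\xrightarrow{\ \sigma\ }R^m\to N_0\to0,\qquad\sigma(r)=(r_1\ell_1,\ldots,r_m\ell_m).
\]
Indeed, $\sigma$ is split injective at primes of height at most one. Its cokernel has projective dimension at most one and is free in codimension one, so it is torsion-free. It has rank $n$ and maps onto $N_0$, hence equals $N_0$.

For a circuit $C=\{a,b,c\}$, write the relation $r_C$ as $u_a+u_b+u_c=0$, with $u_i$ a multiple of $\ell_i$. Put $P_C=(u_a,u_b)$ and
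\[
\omega_C=\frac{u_b\,du_a-u_a\,du_b}{u_au_bu_c},\qquad\text{so that}\qquad u_a\omega_C=\lambda_b-\lambda_c,\quad u_b\omega_C=\lambda_c-\lambda_a .
\]
Thus $P_C\,\omega_C\subseteq N_0$, and $\omega_C\in\Omega^1(\A)$ by reflexivity. Let $N=N_0+\sum_CR\,\omega_C$.

The primes $P_C$ are distinct by \eqref{star}. Moreover $\omega_C\notin(N_0)_{P_C}$, because $\omega_C$ has a coefficient of $P_C$-adic order $-2$, whereas the coefficients of the $\lambda_i$ have order at least $-1$. So the surjection $\bigoplus_CR/P_C\to N/N_0$ is injective at each associated prime of its source, and is an isomorphism.

The horseshoe lemma now gives a free resolution of $N$ of length at most two, whose last map is
\[
\psi\colon\bigoplus_CR\,e_C\longrightarrow(R\otimes W)\oplus\bigoplus_CR^2,\qquad\psi(e_C)=\bigl(r_C;\ (u_b,-u_a)\bigr).
\]
Here the pair lies in the summand indexed by $C$, and the formula records the identity
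\[
u_b(\lambda_b-\lambda_c)-u_a(\lambda_c-\lambda_a)=u_a\lambda_a+u_b\lambda_b+u_c\lambda_c ,
\]
read formally in $R^m$. Reducing $\psi$ to the residue field at a prime $\fp$, we find that
\begin{equation}\label{pdN}
\pd N_\fp\le1\iff\text{the $r_C$ with $P_C\subseteq\fp$ are linearly independent.}
\end{equation}

\smallskip
\noindent{\bf Claim.} $N=\Omega^1(\A)$.
\smallskip

If $\fp$ has height at most two, the $\ell_i\in\fp$ are either independent or form a circuit $C$. Take the corresponding $\lambda_i$ in the first case, and $\lambda_a,\omega_C$ in the second. Add the differentials of complementary coordinates, which lie in $N_0$. The wedge product of these $n$ forms is a unit of $R_\fp$ times $dx_1\wedge\cdots\wedge dx_n/f$. By Saito's criterion, $N_\fp=\Omega^1(\A)_\fp$.

If $\fp$ has height at least three, then $\depth N_\fp\ge2$. In height three this follows from \eqref{star} and \eqref{pdN}, and in larger height from $\pd N\le2$. A minimal prime $\fp$ of the support of $\Omega^1(\A)/N$ would give $H^1_\fp(N_\fp)\ne0$, which is impossible. This proves the claim.

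The proposition is now \eqref{pdN} for $\fp=\fm$.
\end{proof}

Together with Theorem~\ref{thm:four}, this reduces the problem to linear algebra.

\begin{Corollary}\label{cor:circuits}
Let $\A$ have rank four and satisfy \eqref{star}. Then $J_f$ is of linear type, or equivalently syzygetic, if and only if the $r_C$ are linearly independent. In particular:
\begin{enumerate}
\item[{\rm(i)}] If there are no $3$-circuits, $J_f$ is of linear type. So Question~\ref{quest} has a positive answer.
\item[{\rm(ii)}] If there are more than $m-n$ of them, $J_f$ is not syzygetic.
\end{enumerate}
\end{Corollary}

Part (i) needs only the resolution of $N_0$ and Walther's theorem, whereas (ii) uses the converse.

\begin{Example}
The arrangement of \cite[Example 3.4]{NS} has $m=9$, $n=4$, and the six $3$-circuits
\[
157,\quad168,\quad245,\quad289,\quad346,\quad379 .
\]
Each index occurs in exactly two of them, and they are connected through common indices. So a dependence among the $r_C$ must involve all six, and \eqref{star} holds. Since $6>9-4$, the ideal $J_f$ is not syzygetic.
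\end{Example}

Independence of the $r_C$ is not a matroid invariant. In rank three this underlies Ziegler's pair of arrangements \cite{Z}. We use the same phenomenon in rank four.

\begin{Theorem}\label{thm:petersen}
For every $n\ge4$ there are two arrangements of $n+11$ hyperplanes, of rank $n$ and with isomorphic intersection lattices, such that one is tame with Jacobian ideal of linear type, and the other is not tame and its Jacobian ideal is not syzygetic.
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:product} we may take $n=4$. Consider the Petersen graph, which has $10$ vertices, $15$ edges, valency three and girth five. Orient its edges, and let them index a basis of $k^{15}$. For $t\in(k^*)^{15}$ and a vertex $v$, put
\[
r_v=\sum_{e\text{ leaving }v}e\ -\sum_{e\text{ entering }v}t_e\,e,
\]
and let $W_t$ be the span of the $r_v$. The coefficient of $z=\sum c_vr_v$ at an edge $e$ from $u$ to $v$ is $c_u-t_ec_v$. We use two choices of $t$: the vector $\mathbf1=(1,\ldots,1)$, and a vector $\pi$ of fifteen distinct prime numbers.

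For a set $Y$ of vertices, let $\delta(Y)$ be the set of edges with exactly one end in $Y$. By the girth, $Y$ spans at most $|Y|-1$ edges if $1\le|Y|\le4$, and at most five if $|Y|=5$. Passing to complements if necessary, we get $|\delta(Y)|\ge5$ for $3\le|Y|\le7$. So the nonempty sets $\delta(Y)$ with at most four elements come from a single vertex or from two adjacent vertices. Call these the \emph{small cuts}.

\smallskip
\noindent{\bf Claim.} For both choices of $t$, a set of at most four edges contains the support of a nonzero vector of $W_t$ if and only if it contains a small cut.
\smallskip

A small cut is the support of some $r_v$, or of $t_er_u+r_v$ for an edge $e$ from $u$ to $v$. Conversely, let $z=\sum c_vr_v\ne0$ have at most four nonzero coordinates.

If $t=\mathbf1$, then $c$ is not constant. The support of $z$ contains $\delta(Y)$ for any level set $Y$ of $c$, and this must be a small cut.

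If $t=\pi$, let $Y$ be the support of $c$. Again the support of $z$ contains $\delta(Y)$, which settles the case $|Y|\le7$. If $|Y|\ge8$, at least $14$ edges meet $Y$. Those on which $z$ vanishes have both ends in $Y$. They contain no cycle, since a cycle would give a multiplicative relation among distinct primes. So there are at most nine of them, and $z$ has at least five nonzero coordinates. This contradiction proves the claim.

\smallskip
The same argument shows that for $t=\pi$ the $r_v$ are independent. For $t=\mathbf1$ their only dependence is $\sum r_v=0$. So $k^{15}/W_t$ has dimension five or six, respectively.

Choose a general linear surjection $k^{15}/W_t\to R_1\simeq k^4$. It preserves the independence of each independent set of at most four edge classes. The images of the edges define an arrangement $\A_t$ of rank four. By the claim, it consists of fifteen distinct planes, and $\A_{\mathbf1}$ and $\A_\pi$ have the same dependent sets of size at most four. Hence they have the same matroid.

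In both arrangements the $3$-circuits are the ten sets $\delta(\{v\})$, with relations $r_v$. Any nine of these relations are independent, and the ten circuits together cover the whole arrangement. So \eqref{star} holds. By Corollary~\ref{cor:circuits} and Theorem~\ref{thm:four}, $\A_\pi$ has the three properties in \eqref{chain} and $\A_{\mathbf1}$ has none.
\end{proof}

\section{Beyond rank four}

It remains to show that Theorem~\ref{thm:four} does not extend to any higher rank. The first example starts from the arrangement $\mathcal B$ of the $21$ hyperplanes
\[
x_i=0\quad(1\le i\le5),\qquad x_1\pm x_2\pm x_3\pm x_4\pm x_5=0 .
\]
Edelman and Reiner \cite{ER} proved that $\mathcal B$ is free with exponents $(1,5,5,5,5)$. We write $D(\A)=RE\oplus Z_1$ for the module of logarithmic derivations of $\A$.

\begin{Proposition}\label{prop:ER}
Let $H$ be the hyperplane $x_1+\cdots+x_5=0$, and let $\A=\mathcal B\setminus\{H\}$. Then $\A$ satisfies condition {\rm(a)} of Theorem~\ref{thm:ext}, so $J_f$ is of linear type. However, $\A$ is not tame.
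\end{Proposition}

\begin{proof}
The restriction $\mathcal B^H$ is given by the $15$ nonempty subsums of $x_1+\cdots+x_4$. If $\A$ were free, Terao's addition--deletion theory \cite[Section 4.3]{OT} would force $|\mathcal B^H|$ to be a sum of four exponents of $\mathcal B$, that is, $16$ or $20$. So $\A$ is not free.

By Abe's theorem \cite[Theorem 1.4]{AbePlus}, if $\mathcal B$ is free with exponents $(d_i)$ and $\A=\mathcal B\setminus\{H\}$ is not free, then $D(\A)$ has a minimal resolution
\[
0\to R(-d-1)\to R(-d)\oplus\bigoplus_iR(-d_i)\to D(\A)\to0,\qquad d=|\A|-|\mathcal B^H| .
\]
Here $d=5$. Splitting off $RE$, we obtain
\[
0\to R(-6)\xrightarrow{\ w\ }R(-5)^5\to Z_1\to0 .
\]
Let $L\subseteq R_1$ be the span of the entries of $w$.

\smallskip
\noindent{\bf Claim.} $L=R_1$.
\smallskip

The ideal $(L)$ is the annihilator of $\Ext^1_R(D(\A),R)$. Permutations of the variables preserve $\A$, so they preserve $L$. Since $D(\A)$ is reflexive, it is free in codimension two, whence $\dim L\ge3$. Away from $H$ it agrees with the free module $D(\mathcal B)$, whence $x_1+\cdots+x_5\in L$. As $R_1/k(x_1+\cdots+x_5)$ is an irreducible representation of the symmetric group, the claim follows. (Compare the machine computation in \cite[Example 3.14]{AM}.)

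\smallskip
By the Euler sequence, $\widetilde Z_1$ is a twist of the tangent bundle of $\mathbb P^4$. The map $\bigwedge^pZ_1\to Z_p$ is an isomorphism off $V(J_f)$, which has codimension two. By reflexivity, $\widetilde Z_p\simeq\bigwedge^p\widetilde Z_1$, which is a twist of $\Omega_{\mathbb P^4}^{4-p}$. Bott's formula then shows that, for $1\le p\le3$ and $i<5$,
\[
H^i_\fm(Z_p)\ne0\iff i=5-p .
\]
Since $5-p\ne p$, all the modules $H_\fm^p(Z_p)$ vanish, which is condition (a). On the other hand $\depth Z_3=2$, so $\A$ is not tame by \eqref{tamedepth}.
\end{proof}

The example of \cite{NS} has a resolution of the same shape in four variables, where the equation $4-p=p$ does have a solution. For the role of parity in resolutions of this shape, compare \cite{SUV}.

The second example is the graphic arrangement of the octahedron, whose likelihood ideal is studied in \cite{KKMSW}. Logarithmic $1$-forms of general graphic arrangements are described in \cite{AM}. We need a bound in another degree.

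For a graph $G$, let $A$ be the polynomial ring on variables $x_v$ indexed by its vertices. Let $D^p(G)$ consist of those $\theta\in\bigwedge^p\Der_k(A)$ such that $x_a-x_b$ divides $\iota_{d(x_a-x_b)}\theta$ for every edge $ab$. Put
\[
\theta_j=\sum_vx_v^j\,\partial_v,\qquad\phi_a=\prod_{w\text{ adjacent to }a}(x_a-x_w)\;\partial_a .
\]

\begin{Lemma}\label{lem:matching}
Let $G$ be a complete graph with a matching removed. Then $D^1(G)$ is generated by the $\theta_j$ $(j\ge0)$ and the $\phi_a$ with $a$ matched, and $\pd D^p(G)\le p$ for $p=1,2$.
\end{Lemma}

\begin{proof}
We use induction on the size of the matching. For a complete graph, $D^1$ is free and generated by the $\theta_j$, and $D^2=\bigwedge^2D^1$ by \cite[Proposition 4.81]{OT}.

Let $uv$ belong to the matching. Let $G^+$ be $G$ with the edge $uv$ restored, and let $\overline G=G^+/uv$. The inductive hypothesis applies to both graphs. Put $\alpha=x_u-x_v$ and $B=\prod_{w\ne u,v}(x_u-x_w)$, and let bars denote reduction modulo $\alpha$.

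\smallskip
\noindent{\bf Claim.} For $p=1,2$, the rule $\mu(\theta)=\overline{\iota_{d\alpha}\theta}/\overline B$ gives an exact sequence
\[
0\to D^p(G^+)\to D^p(G)\xrightarrow{\ \mu\ }D^{p-1}(\overline G)\to0,\qquad\text{where } D^0(\overline G)=A/(\alpha).
\]

This is Abe's $B$-sequence (see \cite[Section 2]{AbeTame}), and the point is surjectivity. We check all the steps.

For $w\ne u,v$, write $\alpha=\beta-\gamma$ with $\beta=x_u-x_w$ and $\gamma=x_v-x_w$. Then $\overline{\iota_{d\alpha}\theta}$ is divisible by $\overline\beta=\overline\gamma$. Hence it is divisible by $\overline B$.

If $p=2$, then $\mu(\theta)$ kills $\alpha$, so it is a derivation of $A/(\alpha)$. It is logarithmic along the edges avoiding $u$ and $v$, because their forms are coprime to $\overline B$. It is logarithmic along $\overline\beta$, because $\iota_{d\beta}\iota_{d\alpha}\theta=-\iota_{d\beta}\iota_{d\gamma}\theta$ is divisible by $\beta\gamma$. So $\mu$ is well defined, and its kernel is $D^p(G^+)$ by definition.

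For $p=1$ we have $\mu(\phi_u)=1$. For $p=2$ we have $\mu(\phi_u\wedge\theta_j)=\theta_j$. If $a\ne u,v$ is matched, then $\phi_u\wedge\phi_a/(x_a-x_u)$ is a multiple of $\partial_u\wedge\partial_a$, and its coefficient is divisible by the form of each edge at $u$ or $a$. So it lies in $D^2(G)$, and $\mu$ maps it to the element $\phi_a$ of $D^1(\overline G)$. By induction, these images generate $D^1(\overline G)$. This proves the claim.

\smallskip
The claim gives $D^1(G)=D^1(G^+)+A\phi_u$. It also gives
\[
\pd_AD^p(G)\le\max\{\pd_AD^p(G^+),\ 1+\pd_{A/(\alpha)}D^{p-1}(\overline G)\}\le p.\qedhere
\]
\end{proof}

\begin{Proposition}\label{prop:oct}
Let $\A$ be the rank five arrangement of the octahedron $G$, that is, of $K_6$ with a perfect matching removed. Then $J_f$ is syzygetic but not of linear type.
\end{Proposition}

\begin{proof}
The $3$-circuits are the eight faces, and the $r_C$ are their oriented boundaries. Up to a scalar there is exactly one dependence among them, and it involves all eight. No proper localization contains all the faces.

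By Proposition~\ref{prop:circuits}, $\pd\Omega^1(\A)=2$, while $\pd\Omega^1(\A_X)\le1$ for every proper flat $X$. In particular $\Ext^2_R(\Omega_0^1(\A),R)\ne0$. By Corollary~\ref{cor:five}, $J_f$ is not of linear type.

By Corollary~\ref{cor:syz}, it remains to show that $Z_2\simeq\Omega_0^2(\A)$ has projective dimension at most two. View $f$ as an element of the ring $A$ in six variables, and let $Z_2'$ be its module of Koszul $2$-cycles there. In suitable coordinates one partial derivative is zero, so $Z_2\otimes_RA$ is a direct summand of $Z_2'$.

The argument leading to \eqref{key} shows that $Z_2'\subseteq D^2(G)$, and $\theta\mapsto\theta-E\wedge\iota_{df}\theta/(mf)$ is a projection of $D^2(G)$ onto $Z_2'$. Lemma~\ref{lem:matching} now gives $\pd Z_2\le2$.
\end{proof}

\begin{Theorem}\label{thm:strict}
For every $n\ge5$ there is a non-tame arrangement of rank $n$ whose Jacobian ideal is of linear type. There is also an arrangement of rank $n$ whose Jacobian ideal is syzygetic but not of linear type.
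\end{Theorem}

\begin{proof}
Multiply the defining polynomials in Propositions~\ref{prop:ER} and~\ref{prop:oct} by $n-5$ new variables, and apply Lemma~\ref{lem:product}.
\end{proof}

\begin{Remark}
Corollary~\ref{cor:five} cannot be stated without a hypothesis when $n\ge6$. For the arrangement of Proposition~\ref{prop:ER} we have $H^{-1}_\fm(\cZ(3))\ne0$ by Proposition~\ref{prop:lc}. Its proper localizations are tame by Theorem~\ref{thm:four}, so $\cH_1(3)\ne0$ by \eqref{finite}. After multiplication by new variables the Jacobian ideal is still of linear type, but $\dim\cH_1\ge1$ by Lemma~\ref{lem:local}. So condition (a) of Theorem~\ref{thm:ext} fails.
\end{Remark}

By Theorem~\ref{thm:four} and Corollary~\ref{cor:five}, the following question has a positive answer if $n\le5$, or if all proper localizations are tame. We do not know the answer in general.

\begin{Question}
Suppose that $\Sym_R^q(J_f)\to J_f^q$ is an isomorphism for all $q\le n-2$. Must $J_f$ be of linear type?
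\end{Question}

\end{document}
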